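\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LA}{\mathcal{L}_{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\TBm}{\mathrm{TB}^-}
\newcommand{\UTBm}{\mathrm{UTB}^-}
\newcommand{\CTm}{\mathrm{CT}^-}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\DEF}{\mathrm{DEF}}
\newcommand{\cDEF}{\mathrm{cDEF}}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\RE}{\mathrm{RE}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Tr}{\mathrm{Tr}}
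\newcommand{\dpt}{\mathrm{dpt}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\loc}{\lhd_{\mathrm{loc}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\qcr}[1]{\ulcorner #1\urcorner}

\title{Truth is definable from definability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study extensions of $\mathrm{I}\Delta_0+\exp$ in finite languages, ordered by definability with the arithmetical vocabulary held fixed. Our main result is that the notion of truth can be recovered from this order alone. Among finitely axiomatized theories, the definitions of truth form a set which is first-order definable without parameters. Among r.e. theories, the degree of the uniform Tarski biconditionals $\UTBm$ is first-order definable without parameters, and it is the infimum of all definitions of truth. Additionally, we show that a sentence is a conservative definition of truth exactly when its Lindenbaum algebra is isomorphic over arithmetic to that of $\CTm$, and that the first-order theory of the lattice of conservative definitions of truth is many-one equivalent to true arithmetic.
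\end{abstract}

\section{Introduction}

The aim of this paper is to find out whether truth can be characterized by its position among the other notions that one may add to arithmetic. The usual criterion, Tarski's Convention T, speaks of sentences, their names and a predicate applied to these names. We show that an equivalent criterion can be stated in a language whose only symbol stands for the relation ``is definable in''.

\medskip
We consider r.e. theories which extend $\EA=\mathrm{I}\Delta_0+\exp$ and use finitely many new relation symbols. We write $U\lhd V$ if the new symbols of $U$ can be defined in $V$ so that the axioms of $U$ become provable. This relation, introduced for truth theories by Fujimoto \cite{fujimoto}, gives rise to a lattice of degrees $\RE$. The degrees of single sentences form a sublattice $\FIN$. Following Gruza and {\L}e{\l}yk \cite{GL}, we call a consistent sentence a \emph{definition of truth} if it defines a predicate satisfying the Tarski biconditionals for all arithmetical sentences. $\DEF$ is the set of definitions of truth, and $\cDEF$ consists of those which are conservative over $\EA$.

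\medskip
Our main result (Theorem \ref{main}) has two parts.
\begin{enumerate}
\item \emph{The set $\DEF$ is first-order definable without parameters in $\langle\FIN,\lhd\rangle$.}
\item \emph{The degree of $\UTBm$, the theory of the uniform Tarski biconditionals, is first-order definable without parameters in $\langle\RE,\lhd\rangle$. It is the infimum of $\DEF$.}
\end{enumerate}
These are counterparts, for Tarski's notion, of Harrington's definition of creativity in the lattice of r.e. sets (see \cite{soare}, Chapter XV) and of the definability of $0'$ in the Turing degrees \cite{SS}. The last sentence of (2) describes what all definitions of truth have in common, which is the long-term objective set in \cite{GL}.

\medskip
The formula in (1) has a simple meaning. Suppose that every model of $\EA$ satisfies one of two r.e. arithmetical theories. With a truth predicate we can write a single sentence which implies the whole of the first theory and whose negation implies the whole of the second. This is a very weak form of the use of truth for expressing infinite conjunctions (cf. \cite{halbach}). We prove that any finitely axiomatized theory which can do this for all such pairs defines satisfaction. The proof needs a bound on the complexity of the axioms. For (2) we must therefore recognize, from the order alone, theories that behave like finite ones, and this takes a second model construction.

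\medskip
Several earlier works are close to ours. Gruza and {\L}e{\l}yk \cite{GL} showed that $\cDEF$ is a distributive lattice embedding all countable distributive lattices. Pakhomov and Visser \cite{PV,visser} showed by a fixed point argument, which we reuse, that there are no minimal definitions of truth. {\L}e{\l}yk and Wcis{\l}o \cite{LW} characterized the theories which define truth or satisfaction without mentioning G\"odel codes. Their conditions concern models and partially elementary extensions, and are not expressed in terms of the order $\lhd$. Visser \cite{visser} asked whether some definition of truth fails to define $\UTBm$, and a negative answer is a by-product of our characterization. Further debts are noted where they arise.

\medskip
Section 2 contains the preliminaries and Section 3 proves the main result. In Section 4 we classify the definitions of truth up to isomorphism of their Lindenbaum algebras over arithmetic, and we determine the complexity of the first-order theory of $\cDEF$. Section 5 lists open questions.

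\section{Preliminaries}

\subsection{Arithmetical Preliminaries}

Let $\LA=\{0,1,+,\times,<\}$ and let $\EA$ be a finite axiomatization of $\mathrm{I}\Delta_0+\exp$. A \emph{theory} is an r.e. set of sentences which proves $\EA$, in a language extending $\LA$ by finitely many relation symbols. New constants are abbreviations. Theories may be inconsistent, and no induction for the new symbols is assumed. Finite theories are identified with sentences and denoted by $\alpha,\beta,\ldots$ For a theory $U$, we let $U_0\subseteq U_1\subseteq\ldots$ be a recursive sequence of finite theories with union $U$. The set of $\LA$-consequences of $U$ is $\Ar(U)$, and $U$ is \emph{conservative} if $\Ar(U)=\Ar(\EA)$.

For the coding of syntax and sequences see \cite{HP}. Formulae are built using $\neg,\wedge,\exists$, and $\dpt(\varphi)$ is the maximal nesting of these symbols in $\varphi$. As usual, $[\varphi(\dot x)]$ denotes the code of the result of substituting the numeral of $x$ into $\varphi$. Recursive functions are used inside formulae through representations which provably have the correct unique value at each standard argument. The words \emph{existential}, \emph{universal} and $\forall\exists$ refer to prenex formulae with a quantifier-free matrix. By \cite{GD}, every $\Sigma_1$-formula of $\LA$ is equivalent in $\EA$ to an existential one.

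\begin{fact}[Essentially Kripke \cite{kripke}]\label{flex}
For every consistent theory $F$ there is a recursive sequence of existential $\LA$-sentences $\delta_n$, pairwise incompatible in $\EA$, each of which is consistent with $F$.
\end{fact}
\begin{proof}
By the recursion theorem, take a machine which searches for an $F$-proof of some $\neg\delta_n$ and then outputs $n$, where $\delta_n$ says that this machine outputs $n$. If it halted, $F$ would refute a true $\Sigma_1$-sentence and so be inconsistent.
\end{proof}

\subsection{Definability}

A \emph{translation} $\sigma$ replaces each non-arithmetical relation symbol by a parameter-free formula. It leaves $\LA$, equality and the quantifiers unchanged. We say that $V$ \emph{defines} $U$, and write $U\lhd V$ or $V\rhd U$, if $V\vdash\sigma[U]$ for some $\sigma$. We write $U\loc V$ if $U_n\lhd V$ for every $n$. Both relations are transitive. $\RE$ and $\FIN$ are the sets of theories and of finite theories, modulo mutual definability.

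The least degree $\mathbf 0$ is that of $\EA$, and the greatest degree $\mathbf 1$ consists of the inconsistent theories. Let $U\sqcup V$ be the union of $U$ and $V$ after their new symbols have been made disjoint. Let $U\sqcap V$ have the axioms $p\to\varphi$ for $\varphi\in U$ and $\neg p\to\varphi$ for $\varphi\in V$, where $p$ is a fresh atomic sentence. For a sentence $\beta$, put
\[U-\beta:=U+\{\neg\sigma[\beta]:\ \sigma\text{ a translation into the language of }U\}.\]

\begin{fact}\label{basic}\
\begin{enumerate}
\item[(a)] $\sqcup$ and $\sqcap$ are the supremum and infimum in both $\RE$ and $\FIN$. Moreover, $W\rhd U\sqcap V$ iff there is a sentence $\psi$ of the language of $W$ such that $W+\psi\rhd U$ and $W+\neg\psi\rhd V$.
\item[(b)] For $\psi$ in the language of $U$, we have $U+\psi\rhd\beta$ iff $U-\beta\vdash\neg\psi$.
\item[(c)] If $U\lhd V$, then $\Ar(U)\subseteq\Ar(V)$. Also $\Ar(U\sqcap V)=\Ar(U)\cap\Ar(V)$, and $U\sqcup V$ is inconsistent iff $V$ refutes some member of $\Ar(U)$.
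\item[(d)] For every $\LA$-theory $C$ there is a sentence $\alpha$ with $\Ar(\alpha)=\Ar(C)$.
\end{enumerate}
\end{fact}

Items (a) and (b) hold because finitely many translations can be combined by cases; (b) also uses compactness. The last claim of (c) is Robinson's joint consistency theorem. Item (d) is the Kleene--Craig--Vaught theorem \cite{CV}.

\subsection{Axiomatic Theories of Truth}

$\TBm$ extends $\EA$ by $T(\qcr\varphi)\leftrightarrow\varphi$ for all $\LA$-sentences $\varphi$. $\UTBm$ extends $\EA$ by $\forall x(T[\varphi(\dot x)]\leftrightarrow\varphi(x))$ for all $\LA$-formulae $\varphi(x)$. Thus $\DEF$ consists of the consistent sentences which define $\TBm$.

The formula $\CTm(x)$ is the conjunction of $\EA$ and Tarski's compositional clauses for $T$, restricted to $\LA$-sentences of depth at most $x$. The quantifier clause uses numerals. We put
\[\CTm:=\forall x\,\CTm(x),\qquad \Cut:=\CTm(0)\wedge\forall x\bigl(\CTm(x)\to\CTm(x+1)\bigr).\]

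\begin{fact}[See \cite{GL}, Sections 2 and 4]\label{truthfacts}\
\begin{enumerate}
\item[(a)] $\CTm(n)$ proves the uniform biconditionals for all formulae of depth at most $n$. It is defined in $\EA$ by a partial truth predicate $\Tr_n$. The same holds for any finite language in place of $\LA$.
\item[(b)] $\UTBm$ and $\{\CTm(n):n\in\omega\}$ define each other.
\item[(c)] $\CTm$ and $\Cut$ belong to $\cDEF$. In every model of $\EA$, the union $T_\omega$ of the sets defined by the $\Tr_n$ satisfies $\CTm(x)$ exactly for the standard $x$. Hence $T_\omega$ satisfies $\Cut$.
\end{enumerate}
\end{fact}

We also need a sentence which imposes recursive saturation.

\begin{definition}
Let $c$ be a new constant. The sentence $\RS$ asserts $\CTm(c)$ and says that for every sequence $\langle\chi_i(u,v):i<l\rangle$ of $\LA$-formulae with code below $c$,
\[\forall x\,\exists y\,\forall z\,\forall k\leqslant l\ \bigl(\forall i<k\ T[\chi_i(\dot x,\dot z)]\to\forall i<k\ T[\chi_i(\dot x,\dot y)]\bigr).\]
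We put $\RS_\omega:=\RS+\{c>n:n\in\omega\}$.
\end{definition}

\begin{lemma}\label{rs}
For every $n$, $\EA$ defines $\RS+c=n$. The $\LA$-reduct of every model of $\RS_\omega$ is recursively saturated.
\end{lemma}
\begin{proof}
For the first claim take $T=\Tr_n$. There are finitely many sequences to consider, each of standard length, so logic alone gives a $y$ satisfying the longest possible initial segment.

For the second claim, enumerate a finitely satisfiable r.e. type as $\{\chi_i(a,v):i\in\omega\}$ by an elementary function, with repetitions allowed. By bounded overspill, this enumeration is the standard part of a sequence of formulae with code below $c$. As $T$ is correct on standard formulae, the element $y$ given by $\RS$ for $x=a$ realizes the type.
\end{proof}

\section{Truth in the Definability Order}

\subsection{Separation}

\begin{definition}
A pair $(C,D)$ of $\LA$-theories is \emph{covering} if every model of $\EA$ satisfies $C$ or $D$. A theory $U$ is \emph{separating} if for every covering pair $(C,D)$ there is a sentence $\psi$ of the language of $U$ such that $U+\psi\vdash C$ and $U+\neg\psi\vdash D$.
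\end{definition}

The sentence $\psi$ need not depend effectively on the pair, and its complexity is not restricted. A theory which defines a separating theory is itself separating.

In the language of order, write $x\sqsubseteq y$ for $\forall z\,(x\sqcup z=\mathbf 1\to y\sqcup z=\mathbf 1)$, and put
\[\Sep(u):=\forall x\forall y\,\bigl(x\sqcap y\sqsubseteq\mathbf 0\to\exists x'\exists y'\,(x\sqsubseteq x'\wedge y\sqsubseteq y'\wedge u=x'\sqcap y')\bigr).\]

\begin{lemma}\label{sepdef}
In each of $\RE$ and $\FIN$, $X\sqsubseteq Y$ holds iff $\Ar(X)\subseteq\Ar(Y)$, and $\Sep(U)$ holds iff $U$ is separating.
\end{lemma}
\begin{proof}
If $\Ar(X)\subseteq\Ar(Y)$, then $X\sqsubseteq Y$ by Fact \ref{basic}(c). If $\varphi\in\Ar(X)\setminus\Ar(Y)$, then $z=\EA+\neg\varphi$ refutes $X\sqsubseteq Y$. Consequently $X\sqcap Y\sqsubseteq\mathbf 0$ iff $(\Ar(X),\Ar(Y))$ is covering. By Fact \ref{basic}(d), in either lattice every covering pair is equivalent to one of this form. Given $\psi$ for this pair, we can take $X'=U+\psi$ and $Y'=U+\neg\psi$. Given $X'$ and $Y'$, Fact \ref{basic}(a) yields $\psi$.
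\end{proof}

\begin{lemma}\label{tbsep}
$\TBm$ is separating.
\end{lemma}
\begin{proof}
For a covering pair $(C,D)$, let $\psi$ be $\forall x\,(\forall y<x\ T(D_y)\to T(C_x))$. We argue in a model of $\TBm$. If some $C_n$ is false, then $D$ holds, so $x=n$ refutes $\psi$. If some $D_m$ is false, then $C$ holds and the antecedent forces $x\leqslant m$, so $\psi$ is true.
\end{proof}

The following configuration prevents separation.

\begin{definition}
An \emph{arithmetical family} for $U$ is a sequence $(K_n)_{n\in\omega}$ of models of $U$ such that:
\begin{itemize}
\item their universes are subsets of $\omega$, and the set of pairs $(n,\varphi)$ with $\varphi$ in the atomic diagram of $K_n$ is arithmetical;
\item a single $\LA$-formula $\nu(x)$ defines the standard cut in every $K_n$;
\item $K_n\models\delta_n$, for a recursive sequence of $\LA$-sentences $\delta_n$ which are pairwise incompatible in $\EA$.
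\end{itemize}
\end{definition}

\begin{lemma}\label{family}
A theory with an arithmetical family is not separating.
\end{lemma}
\begin{proof}
Let $\chi_n$ enumerate the $\LA$-sentences, and put
\[C=\EA+\{\delta_n\to\chi_n:n\in\omega\},\qquad D=\EA+\{\delta_n\to\neg\chi_n:n\in\omega\}.\]
The pair is covering, since a model of $\EA$ satisfies at most one $\delta_n$. Suppose that $\psi$ separates it. Then $K_n\models\psi$ iff $K_n\models\chi_n$. Given an $\LA$-sentence $\chi$, compute $n$ such that $\chi_n$ is the relativization of $\chi$ to $\nu$. Then $\N\models\chi$ iff $K_n\models\psi$. Since $\psi$ is fixed, the set $\{n:K_n\models\psi\}$ is arithmetical. This contradicts Tarski's theorem.
\end{proof}

\subsection{A Dichotomy for Sentences}

We construct arithmetical families as unions of chains in which an arithmetical formula keeps acquiring new instances. The induction in the next lemma is in the spirit of Beigel's nonspeedup theorem \cite{BGGO}.

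\begin{lemma}[Chain lemma]\label{chain}
Let $\varphi(x)$ be equivalent in $\alpha$ to an existential formula. Let $M\models\alpha$, and suppose that $\varphi(M)$ is not definable in $M$ by a universal formula with parameters. Then for every $r$ there are models $M_0\subseteq\ldots\subseteq M_r$ of $\alpha$, with $M\preceq M_0$, and elements $a_1,\ldots,a_r\in M_0$ such that
\begin{equation}\label{pattern}
M_j\models\varphi(a_i)\quad\text{iff}\quad i\leqslant j.
\end{equation}
\end{lemma}
\begin{proof}
The case $r=0$ is trivial. Suppose that we have $M_0,\ldots,M_r$ and $\bar a$ for $r$. Let $\mathcal K$ be the class of all $(N,b,\bar a')$ such that $N\models\varphi(b)$ and $N$ is the first member of a chain of $r+1$ models of $\alpha$ satisfying \eqref{pattern} for $\bar a'$. Let $\Sigma(x,\bar y)$ be the set of universal formulae true throughout $\mathcal K$.

Every element of $\varphi(M_0)$ satisfies $\Sigma(x,\bar a)$ in $M_0$. Since $M\preceq M_0$, no finite part of $\Sigma(x,\bar a)$ defines $\varphi(M_0)$. Hence $\Sigma(x,\bar a)\cup\{\neg\varphi(x)\}$ is realized by some $b$ in some $M'\succeq M_0$.

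Each finite part of the atomic diagram of $(M',b,\bar a)$ is satisfiable in a member of $\mathcal K$, because $(b,\bar a)$ satisfies $\Sigma$. The chains in the definition of $\mathcal K$ are described by a first-order sentence with additional unary predicates. By compactness, $(M',b,\bar a)$ therefore embeds into some $(N,b,\bar a)\in\mathcal K$. Put $M'$ in front of the chain starting at $N$, and put $b$ in front of $\bar a$. In $M'$ none of $b,\bar a$ satisfies $\varphi$, and $\varphi(b)$ holds from $N$ onwards since $\varphi$ is existential. This gives the claim for $r+1$.
\end{proof}

\begin{proposition}[Dichotomy]\label{dich}
Every sentence $\alpha$ defines $\UTBm$ or has an arithmetical family.
\end{proposition}
\begin{proof}
By \emph{naming} a finite, subformula-closed set of formulae we mean adding a symbol $R_\chi$ for each member $\chi$, with axioms defining $R_\chi$ from the symbols for the immediate subformulae. A typical axiom is $\forall\bar x(R_{\exists y\chi}(\bar x)\leftrightarrow\exists y\,R_\chi(\bar x,y))$, and all these axioms are equivalent to $\forall\exists$ sentences. After naming the subformulae of $\alpha$ we may assume that $\alpha$ is $\forall\exists$. Let $\LL$ be its language. Call a relation on a model of $\alpha$ \emph{simple} if both it and its complement are definable by existential $\LL$-formulae with parameters.

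\medskip
\emph{Case 1: in every model of $\alpha$, every $\LA$-formula defines a simple relation.} (This case is close to an argument in Section 3 of \cite{LW}.) There is an $\LL$-formula $x\in X_p$ such that, in any model of $\alpha$, every set which is existentially definable with parameters is some $X_p$. Indeed, let $p$ code the parameters and an existential formula with a matrix in disjunctive normal form. The formula $x\in X_p$ says that some sequence of witnesses makes all literals of some disjunct true. Only sequences of standard length are needed, so no induction for the new symbols is involved.

Let $\Theta(x)$ say that $x\in X_p$ for some $p$ such that $X_p$ satisfies $\CTm(\dpt(x))$. Consider a formula $\chi(v)$ of depth $n$. Some $X_p$ satisfies $\CTm(n)$, because $\Tr_n$ defines a simple set. Every such $X_p$ evaluates all sentences $\chi(\dot a)$ correctly. Hence $\Theta$ defines $\UTBm$ in $\alpha$.

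\medskip
\emph{Case 2: in some $M\models\alpha$, some $\LA$-formula defines a relation which is not simple.} Let $\varphi$ be a shortest such formula for $M$. Simple relations include the atomic ones and are closed under Boolean operations, so $\varphi$ has the form $\exists y\,\theta$. Name the subformulae of $\theta$, obtaining a $\forall\exists$ sentence $\alpha'$ in a language $\LL'$. In $\alpha'$, $\varphi$ is equivalent to the existential formula $\exists y\,R_\theta$.

The new relations are simple in $M$. Hence existential $\LL'$-formulae with parameters define the same relations on $M$ as existential $\LL$-formulae with parameters. It follows that $\varphi(M)$ is not definable by a universal $\LL'$-formula with parameters. By contracting variables with Cantor's pairing function, we may assume that $\varphi$ has one free variable. Thus the theory
\[F:=\alpha'+\{\forall\bar p\,\neg\forall x\,(\varphi(x)\leftrightarrow\pi(x,\bar p)):\ \pi\text{ a universal }\LL'\text{-formula}\}\]
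is consistent. Take the sentences $\delta_n$ for $F$ from Fact \ref{flex}.

The decoding function $(s)_i$ is total in $\EA$ and has an existential graph. So it is absolute between nested models of $\EA$, and $\varphi((s)_i)$ is existential in $\alpha'$. Add constants $d,s$ and a binary relation $E$ to $\LL'$, and write $N_e$ for $\{x:E(e,x)\}$. Let $\Xi_n$ consist of $\alpha'$, the axioms $d>k$ for $k\in\omega$, and the following statements:
\begin{itemize}
\item for $e\leqslant d$, $N_e$ is an $\LL'$-substructure which satisfies $\alpha'+\delta_n$ and contains $s$ and all elements $\leqslant d$;
\item for $e'\leqslant e\leqslant d$, $N_e\subseteq N_{e'}$;
\item for $i<d$ and $e\leqslant d$, $N_e\models\varphi((s)_i)$ iff $e\leqslant i$.
\end{itemize}
Every finite part of $\Xi_n$ has a model. To see this, apply Lemma \ref{chain} to a model of $F+\delta_n$ and a large $r$. The existential sentence $\delta_n$ holds throughout the resulting chain. In $M_r$, put $d=r$ and $N_e=M_{r-e}$, and choose $s\in M_0$ with $(s)_i=a_{r-i}$ for $i<r$.

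Henkin's construction gives a model of $\Xi_n$ whose diagram is recursive in $0'$, uniformly in $n$. Inside this model put
\[K_n:=\bigcup\{N_e:\ e\leqslant d\text{ and }e\text{ is nonstandard}\}.\]
The atomic diagram of $K_n$ is arithmetical, uniformly in $n$. As the union of a chain, $K_n$ satisfies $\alpha'+\delta_n$. For $i<d$, the existential statement $\varphi((s)_i)$ holds in $K_n$ iff it holds in $N_e$ for some nonstandard $e$, that is, iff $i$ is nonstandard. Therefore
\[I_s:=\{i:\ \forall j\leqslant i\ \neg\varphi((s)_j)\}\]
is the standard cut of $K_n$. To remove the parameter $s$, let $\nu(x)$ say that $x$ belongs to every $I_t$ which contains $0$ and is closed under successor. This is an $\LA$-formula, and it defines the standard cut in each $K_n$.
\end{proof}

\begin{theorem}\label{char}
For a consistent sentence $\alpha$ the following are equivalent:
\begin{enumerate}
\item $\alpha$ is a definition of truth;
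\item $\alpha$ is separating;
\item $\langle\FIN,\lhd\rangle\models\Sep(\alpha)$;
\item $\alpha$ defines $\UTBm$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{tbsep} gives (1)$\Rightarrow$(2), and Lemma \ref{sepdef} gives (2)$\Leftrightarrow$(3). Proposition \ref{dich} and Lemma \ref{family} give (2)$\Rightarrow$(4). Finally, (4)$\Rightarrow$(1) is immediate.
\end{proof}

\begin{remark}
The implication (1)$\Rightarrow$(4) answers Visser's question, which is Question 1 of \cite{GL}. Moreover, every definition of truth falls under Case 1, where $\Theta$ is computed from $\alpha$. So $\DEF$ is a $\Pi_2$ set, which answers Question 2 of \cite{GL}.
\end{remark}

\subsection{Local Definability}

We turn to $\RE$, where Proposition \ref{dich} does not apply. We look for a definable class of theories which contains $\cDEF$ and whose members are close enough to being finite.

\begin{lemma}\label{locdef}
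$V\loc U$ iff $\langle\RE,\lhd\rangle$ satisfies
\[\forall x\,\exists w\,\bigl(V\lhd w\sqcup x\ \wedge\ \forall z\,(x\sqcup z=\mathbf 1\to w\lhd U\sqcup z)\bigr).\]
\end{lemma}
\begin{proof}
Assume $V\loc U$. Given $X$, let $C=\Ar(X)$ and $W=\EA+\{C_n\to V_n:n\in\omega\}$. Clearly $V\lhd W\sqcup X$. If $X\sqcup Z$ is inconsistent, then $Z\vdash\neg C_m$ for some $m$. Any translation which defines $V_m$ in $U$ then defines $W$ in $U\sqcup Z$.

Conversely, suppose that $U$ does not define $\beta=V_k$. Take the sentences $\delta_n$ for the consistent theory $U-\beta$, and let $X=\EA+\{\neg\delta_n:n\in\omega\}$. Assume that $W$ is as in the formula. By compactness, $\beta\lhd W+\{\neg\delta_n:n<m\}$ for some $m$. Taking $z=\EA+\delta_m$, we get $W\lhd U+\delta_m$. Since $\delta_m$ refutes the other $\delta_n$, it follows that $\beta\lhd U+\delta_m$. So $U-\beta\vdash\neg\delta_m$, a contradiction.
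\end{proof}

\begin{definition}
A theory $U$ is \emph{locally minimal} if $U\loc V$ implies $U\lhd V$, for every theory $V$.
\end{definition}

Every sentence is locally minimal, and by Lemma \ref{locdef} local minimality is definable in $\RE$. We show that a conservative locally minimal theory is finite up to the addition of an ordering. For a language $\LL$ containing a binary symbol $\prec$, let $\WO(\LL)$ say that $\prec$ is a linear order in which every nonempty set that is $\LL$-definable with parameters has a least element.

The next lemma combines two classical constructions: a Skolem hull in which the standard cut is definable, and the proof that countable recursively saturated models are resplendent (see \cite{kaye}, Chapters 10 and 15).

\begin{lemma}[Hull lemma]\label{hull}
Let $U$ be a conservative theory in a language $\LL$, and let $\LL^+=\LL\cup\{\prec,T,c\}$, where the three symbols are fresh. From a finite set $\Gamma$ of $\LL^+$-sentences one can compute a translation $\rho$ from $\LL$ to $\LL^+$ with the following property. Every $\LL^+$-structure $N\models\RS_\omega+\WO(\LL^+)$ has a substructure $K$ which agrees with $N$ on $\Gamma$ and satisfies $\rho[U]$.
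\end{lemma}
\begin{proof}
Let $\Delta$ be the set of subformulae of $\Gamma\cup\{\RS\}$. For $\exists y\,\theta(\bar x,y)\in\Delta$, let $f_\theta(\bar x)$ be the $\prec$-least witness in $N$, or $0$ if there is none. Let $K$ be generated from $0,1,c$ by $+$, $\times$ and the finitely many functions $f_\theta$. By the Tarski--Vaught argument, all formulae in $\Delta$ are absolute between $K$ and $N$. Hence $K$ agrees with $N$ on $\Gamma$, $K\models\RS_\omega$, and the definition of each $f_\theta$ defines its restriction in $K$. All formulae constructed below depend only on $\Gamma$ and $U$.

\medskip
\emph{The standard cut.} Every element of $K$ is the value of a closed term in the generating functions. Let $\Val(t,x)$ say that there is a sequence of pairs $(t_j,x_j)$, ending with $(t,x)$, such that for each $j$,
\[t_j=g(t_{j_1},\ldots,t_{j_r})\quad\text{and}\quad x_j=g(x_{j_1},\ldots,x_{j_r})\]
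for some generating function or constant $g$ and some $j_1,\ldots,j_r<j$. By external induction on standard $t$, we have $K\models\Val(t,x)$ iff $t$ is a closed term with value $x$. Consequently the formula
\[\exists x\,\forall t<n\ \neg\Val(t,x)\]
holds in $K$ exactly for the standard $n$. So $\omega$ is definable in $K$.

\medskip
\emph{The expansion.} Treat the closed terms as constants naming their values. Let $\mathcal D\subseteq\omega$ be the elementary diagram of the $\LA$-reduct of $K$, written with these names. It is definable in $K$ from $\omega$, $\Val$ and $T$, because $T$ is correct on all standard formulae with parameters. As $U$ is conservative, $U+\mathcal D$ is consistent.

Go through all $\LL$-sentences with names, maintaining a finite set $p$ consistent with $U+\mathcal D$. Add each sentence if possible, and its negation otherwise. Suppose that $\exists y\,\theta(y)$ has just been added. The $\LA$-consequences $\chi(y)$ of $U+p+\theta(y)$ which use only the names in $p$ form an r.e. type, finitely satisfiable in $K$. By Lemma \ref{rs} this type is realized. If $t$ names a realization, then $\theta(t)$ is consistent with $U+\mathcal D+p$. Add $\theta(t)$ for the least $t$ with this consistency property.

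The resulting complete theory $\mathcal E$ is the elementary diagram of an expansion of the $\LA$-reduct of $K$ to a model of $U$. It is computed from the Turing jump of $\mathcal D$ by a program which does not depend on $N$. Hence a fixed formula defines $\mathcal E$ in $(\N,\mathcal D)$, and so in $K$. For a new symbol $R$ of $\LL$, put
\[\rho(R)(\bar x):=\exists\bar t\in\omega\,\Bigl(\bigwedge_i\Val(t_i,x_i)\wedge\qcr{R(\bar t)}\in\mathcal E\Bigr).\]
Then $K\models\rho[U]$.
\end{proof}

\begin{proposition}\label{almostfinite}
Let $U$ be a conservative, locally minimal theory in a language $\LL$. Then $U\lhd U_i+\WO(\LL\cup\{\prec\})$ for some $i$.
\end{proposition}
\begin{proof}
Write $\WO$ for $\WO(\LL\cup\{\prec\})$. Enumerate the translations from $\LL$ to $\LL^+$ as $\tau_0,\tau_1,\ldots$ Let $\rho_g$ be the translation given by Lemma \ref{hull} for
\[\Gamma_g=\{U_g\}\cup\{\tau_j[U_{g+1}]:j\leqslant g\}.\]
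Consider the $\LL^+$-theory
\[V:=\EA+\Bigl\{U_n\vee\bigvee_{g\leqslant n}\rho_g[U_n]:\ n\in\omega\Bigr\}.\]
By Fact \ref{basic}(b), $U\loc V$. So $V\vdash\tau_i[U]$ for some $i$.

Fix $g\geqslant i$ and a model $N\models U_g+\RS_\omega+\WO(\LL^+)$. Let $K$ be its substructure given by Lemma \ref{hull} for $\Gamma_g$. The axioms of $V$ with $n\leqslant g$ hold in $K$ because $K\models U_g$. Those with $n\geqslant g$ hold because $K\models\rho_g[U]$. Thus $K\models V$, and so $K\models\tau_i[U_{g+1}]$. This sentence belongs to $\Gamma_g$, so it holds in $N$ too. By compactness, there is an $m$ such that
\[U_g+\RS+c=m+\WO(\LL^+)\vdash\tau_i[U_{g+1}].\]
Replace $T$ and $c$ by their arithmetical definitions from Lemma \ref{rs}. Instances of $\WO(\LL^+)$ become instances of $\WO$, and we obtain $U_g+\WO\rhd U_{g+1}$. Any translation which fixes $\prec$ maps $\WO$ into itself, so in fact
\[U_g+\WO\rhd U_{g+1}+\WO\qquad\text{for all }g\geqslant i.\]
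Hence $U\loc U_i+\WO$, and a second use of local minimality completes the proof.
\end{proof}

\begin{corollary}\label{contains}
Every conservative, locally minimal, separating theory has a finite subtheory in $\cDEF$.
\end{corollary}
\begin{proof}
Let $U$ be such a theory and take $i$ as above. Then $U_i+\WO$ is separating. Suppose that $U_i$ does not define $\UTBm$. By Proposition \ref{dich} it has an arithmetical family. The universes of these models are subsets of $\omega$, so we can interpret $\prec$ by the natural order of $\omega$. This gives an arithmetical family for $U_i+\WO$, contradicting Lemma \ref{family}.
\end{proof}

\subsection{Main Result}

It remains to identify the lower bounds of $\cDEF$.

\begin{proposition}\label{infimum}
If a theory $V$ is definable in every member of $\cDEF$, then $V\lhd\UTBm$.
\end{proposition}
\begin{proof}
We first show that $V\loc\EA$, using the fixed point of Pakhomov and Visser. Let $\beta=V_k$, and let $\alpha$ be the sentence
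\[\EA\wedge\forall x\,\bigl(\text{no }y\leqslant x\text{ codes a translation }\sigma\text{ and a proof of }\sigma[\beta]\text{ from }\alpha\ \to\ \CTm(x)\bigr).\]
If $\alpha$ did not define $\beta$, it would prove every $\CTm(n)$. As $\CTm\vdash\alpha$, it would belong to $\cDEF$, contrary to the assumption on $V$. So $\alpha\rhd\beta$. But then $\alpha$ follows from some $\CTm(n)$, and therefore $\beta\lhd\alpha\lhd\EA$.

Next we pass to a theory given by the instances of one formula. Let $S$ be a fresh predicate. Let $\theta(x)$ say that $S$ holds of $V_x$ and satisfies the compositional clauses for sentences of the language of $V$ of depth at most $x$. Put $V'=\EA+\{\theta(n):n\in\omega\}$. By Fact \ref{truthfacts}(a), $V'\vdash V$ and $V'\loc V$. So $V'\loc\EA$, and a search through proofs computes translations $\sigma_n$ with $\EA\vdash\sigma_n[\forall z\leqslant n\ \theta(z)]$.

\medskip
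By Fact \ref{truthfacts}(b) it suffices to define $V$ in $W=\{\CTm(n):n\in\omega\}$. For each new symbol $R$ of $V'$, let $R^y(\bar x)$ say that $T$ holds of the formula $\sigma_y(R)$ with the numerals of $\bar x$ substituted. Let $G(y)$ say that the computation of $\sigma_y$ halts and that $\forall z\leqslant y\ \theta(z)$ holds when each $R$ is read as $R^y$. Put
\[I:=\{x:\ \forall y\leqslant x\,(\CTm(y)\wedge G(y))\}.\]
In every model of $W$, the set $I$ is an initial segment containing $\omega$. Let $\psi$ say that $I$ has a greatest element.

In a model of $W+\psi$, the element $e=\max I$ is nonstandard, so the relations $R^e$ satisfy $V'$. Thus $W+\psi\rhd V$.

In a model of $W+\neg\psi$, the set $I$ is closed under successor. Let $T'$ be the restriction of $T$ to the sentences whose depth lies in $I$. Then $T'$ satisfies $\CTm(x)$ for all $x\in I$. If $x\notin I$, then $x-1\notin I$, and the negation clause for $T'$ fails at any sentence of depth $x-1$. So $T'$ satisfies $\CTm(x)$ exactly for $x\in I$, and hence it satisfies $\Cut$. Since $\Cut\in\cDEF$, we get $W+\neg\psi\rhd\Cut\rhd V$. Combining the two translations gives $W\rhd V$.
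\end{proof}

\begin{theorem}[Main Theorem]\label{main}\
\begin{enumerate}
\item $\DEF$ and $\cDEF$ are first-order definable without parameters in $\langle\FIN,\lhd\rangle$.
\item The degree of $\UTBm$ is first-order definable without parameters in $\langle\RE,\lhd\rangle$. It is the infimum of $\DEF$, and also of $\cDEF$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{char} and Lemma \ref{sepdef}, the sets in (1) are defined by $\Sep(u)\wedge u\neq\mathbf 1$ and by $\Sep(u)\wedge u\sqsubseteq\mathbf 0$.

By Theorem \ref{char}, $\UTBm$ is a lower bound of $\DEF$. By Proposition \ref{infimum} it lies above every lower bound of $\cDEF$. So it is the infimum of both sets. Let $\mathcal C$ be the set of conservative, locally minimal, separating degrees. By Lemmata \ref{sepdef} and \ref{locdef}, $\mathcal C$ is definable without parameters in $\RE$. It contains $\cDEF$, and by Corollary \ref{contains} each of its members lies above a member of $\cDEF$. Hence $\mathcal C$ and $\cDEF$ have the same lower bounds. The degree of $\UTBm$ is therefore defined by the formula ``$u$ is the infimum of $\mathcal C$''.
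\end{proof}

\section{Other Structural Properties}

\subsection{Lindenbaum Algebras}

Call two theories \emph{isomorphic over arithmetic} if there is an isomorphism between their Lindenbaum algebras of sentences which sends the class of each $\LA$-sentence to the class of the same sentence. In this sense there is just one conservative definition of truth. The proof relativizes the back-and-forth argument of Pour-El and Kripke \cite{PK} to a truth predicate.

\begin{lemma}\label{exact}
Let $\Theta$ define $\TBm$ in $W$, and let $C,D$ be deductively closed $\LA$-theories with $C\cap D=\Ar(W)$. One can effectively find a sentence $\chi$ with $\Ar(W+\chi)=C$ and $\Ar(W+\neg\chi)=D$.
\end{lemma}
\begin{proof}
By the recursion theorem we define $\chi$ together with a recursive list $(\varphi_k,\varepsilon_k)_{k\in\omega}$. The list consists of the pairs $(\varphi,0)$ with $\varphi\in C\cup\Ar(W+\neg\chi)$ and the pairs $(\varphi,1)$ with $\varphi\in D\cup\Ar(W+\chi)$. The sentence $\chi$ says that there is a least $k$ with $\neg\Theta(\varphi_k)$, and that $\varepsilon_k=1$ for this $k$.

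Consider a model of $W$ in which some listed sentence is false. The least such $k$ is standard, and $\chi$ holds iff $\varepsilon_k=1$. If $\chi$ holds, then the false sentence $\varphi_k$ is not a consequence of $W+\chi$, so it belongs to $D$. The other case is symmetric. Thus in such a model
\begin{equation}\label{first}
\chi\text{ implies that }D\text{ fails, and }\neg\chi\text{ implies that }C\text{ fails.}
\end{equation}
Every model of $W$ satisfies $C$ or $D$, and it satisfies both if no listed sentence is false. Hence $W+\chi\vdash C$ and $W+\neg\chi\vdash D$.

Suppose that $\varphi\in\Ar(W+\chi)\setminus C$. Since $\Ar(W)\subseteq C$, the theory $W+C+\neg\varphi$ has a model. There the listed sentence $\varphi$ is false, $\chi$ is false and $C$ holds. This contradicts \eqref{first}. The argument for $D$ is symmetric.
\end{proof}

\begin{theorem}
Any two theories which define $\TBm$ and have the same arithmetical consequences are recursively isomorphic over arithmetic. A sentence belongs to $\cDEF$ iff it is isomorphic over arithmetic to $\CTm$.
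\end{theorem}
\begin{proof}
Let $U,V$ be two such theories. We maintain finite lists of sentences $(a_i)$ and $(b_i)$, provably exclusive and exhaustive in $U$ and $V$ respectively, such that $\Ar(U+a_i)=\Ar(V+b_i)$ for all $i$. We begin with a single tautology on each side. Given a sentence $\psi$ of the language of $U$, split each $a_i$ by $\psi$. Split $b_i$ by the sentence which Lemma \ref{exact} provides for $V+b_i$, $\Ar(U+a_i+\psi)$ and $\Ar(U+a_i+\neg\psi)$. Alternate the roles of $U$ and $V$, so that every sentence is eventually treated. At each stage the map
\[\bigvee_i(a_i\wedge\varphi_i)\longmapsto\bigvee_i(b_i\wedge\varphi_i)\qquad(\varphi_i\in\LA)\]
is an isomorphism of subalgebras extending the previous one. The union of these maps is the required isomorphism.

This also gives one direction of the second claim. For the other, note that isomorphisms over arithmetic preserve conservativity and separation, and apply Theorem \ref{char}.
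\end{proof}

\subsection{The First-Order Theory of $\cDEF$}

Let $\mathbb B$ be the Lindenbaum algebra of $\EA$. By Rosser's theorem this r.e. Boolean algebra is \emph{effectively dense}: from $x$ one can compute $y\leqslant x$ such that $0<y<x$ whenever $x\neq0$. Nies \cite{nies} proved that true arithmetic is many-one reducible to the first-order theory of the lattice of r.e. ideals of any effectively dense r.e. Boolean algebra. Shavrukov \cite{shavrukov} applied this to lattices of $\Sigma_n$-sentences. We apply it to $\cDEF$, which is a sublattice of $\FIN$ by \cite{GL}.

For $\alpha,\beta\in\cDEF$, let $O(\alpha,\beta)$ be the set of $\LA$-sentences $\varphi$ such that $\alpha+\varphi\rhd\beta$. It is an r.e. ideal of $\mathbb B$, possibly improper.

\begin{lemma}\label{allideals}
Every r.e. ideal $J$ of $\mathbb B$ has the form $O(\Cut,\beta)$ with $\beta\in\cDEF$.
\end{lemma}
\begin{proof}
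Let $C=\EA+\{\neg\varphi:\varphi\in J\}$. Let $\beta$ be the conjunction of $\RS$ and the following statement about a second predicate $T'$: it satisfies $\Cut$, and if it satisfies $\CTm(c)$, then $\neg T'(C_c)$. Every model of $\RS_\omega$ expands to a model of $\beta$ by taking $T'=T_\omega$. Since $\RS_\omega$ is conservative by Lemma \ref{rs}, we have $\beta\in\cDEF$.

If $\varphi\in J$, then $\varphi$ refutes some $C_n$, and $\Cut+\varphi$ defines $\beta$ with $c=n$. If $\varphi\notin J$, take a completion of $C+\varphi$. The recursive type saying that $y$ codes the set of true standard sentences is non-principal over this completion, by Tarski's theorem. Omitting it, we obtain a model $M\models C+\varphi$ which is not recursively saturated. In any expansion of $M$ satisfying $\beta$, the element $c$ would be nonstandard, which Lemma \ref{rs} excludes. Yet $M$ expands to a model of $\Cut$. So $\varphi\notin O(\Cut,\beta)$.
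\end{proof}

Two ideals $I,J$ are \emph{comaximal} if there is $\varphi\in I$ with $\neg\varphi\in J$.

\begin{lemma}\label{comax}
$O(\alpha,\beta)$ and $O(\gamma,\eta)$ are comaximal iff $\langle\cDEF,\lhd\rangle$ satisfies
\[\forall\zeta\,\exists\alpha'\,\exists\gamma'\,\bigl(\alpha'\sqcap\beta\lhd\alpha\ \wedge\ \gamma'\sqcap\eta\lhd\gamma\ \wedge\ \zeta\lhd\alpha'\sqcup\gamma'\bigr).\]
\end{lemma}
\begin{proof}
Suppose that $\varphi\in O(\alpha,\beta)$ and $\neg\varphi\in O(\gamma,\eta)$. Then the sentences
\[\alpha'=(\varphi\wedge\zeta)\vee(\neg\varphi\wedge\alpha),\qquad\gamma'=(\varphi\wedge\gamma)\vee(\neg\varphi\wedge\zeta)\]
belong to $\cDEF$, and the three inequalities follow by cases on $\varphi$.

If the ideals are not comaximal, then $F=(\alpha-\beta)\sqcup(\gamma-\eta)$ is consistent by Fact \ref{basic}(b) and (c). Let $P$ be a fresh predicate. By diagonalization, let $\zeta$ be the conjunction of $\CTm$ and the statement that $P$ contains $0$, is closed under successor, and contains no code of a translation $\sigma$ together with an $F$-proof of $\sigma[\zeta]$. If $F$ defined $\zeta$, then $\zeta$ would be inconsistent, and so would $F$. Thus $F$ does not define $\zeta$. Taking $P=\omega$ now shows that $\zeta\in\cDEF$.

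Assume that $\alpha',\gamma'$ satisfy the formula for this $\zeta$. By Fact \ref{basic}(a) and (b), $\alpha-\beta$ defines $\alpha'$ and $\gamma-\eta$ defines $\gamma'$. Hence $F\rhd\alpha'\sqcup\gamma'\rhd\zeta$, a contradiction.
\end{proof}

\begin{theorem}
The first-order theory of $\langle\cDEF,\lhd\rangle$ is many-one equivalent to true arithmetic.
\end{theorem}
\begin{proof}
For r.e. ideals, $I\subseteq J$ iff every r.e. ideal comaximal with $I$ is comaximal with $J$. For the implication from right to left, consider the principal ideal of $\neg\varphi$ for $\varphi\in I$. So Lemmata \ref{allideals} and \ref{comax} interpret the lattice of r.e. ideals of $\mathbb B$ in $\cDEF$ without parameters, and Nies's theorem gives one reduction. The other holds because $\cDEF$ and $\lhd$ are arithmetical.
\end{proof}

\section{Open Questions}

In $\RE$ our formula picks out the uniform biconditionals. We do not know whether the sentential ones can be picked out as well.

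\paragraph{Question 1} Is the degree of $\TBm$ first-order definable in $\langle\RE,\lhd\rangle$? Is the degree of $\CTm$?

\bigskip
Proposition \ref{almostfinite} gives finite axiomatizability only after an ordering has been added.

\paragraph{Question 2} Is every conservative, locally minimal theory mutually definable with a sentence?

\bigskip
Shore and Slaman \cite{SS} defined the whole jump operator, whereas Theorem \ref{main} corresponds to its value at the least degree.

\paragraph{Question 3} Consider the operation which adds to a theory a satisfaction predicate for the whole of its language, with the uniform biconditionals. Is it first-order definable in $\langle\RE,\lhd\rangle$?

\end{document}
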